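\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[nameinlink]{cleveref}

\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\newcommand{\norm}[1]{\| #1 \|}

\begin{document}
\title{Rigid spherical designs of arbitrarily large strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamio proved that a given sphere carries only finitely many rigid $t$-designs up to isometry. We prove that in high dimension rigid designs exist with arbitrarily large strength, and in great numbers. For every odd $t>100$ and every $\varepsilon>0$, there are infinitely many $n$ for which $S^{n-1}$ carries at least $2^{n^{(t+1)/2-\varepsilon}}$ pairwise non-isometric rigid $t$-designs, each with at least $n^{t-1-\varepsilon}$ points.
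\end{abstract}

\maketitle

A finite set $X\subset S^{n-1}$ is a \emph{$t$-design} if every polynomial of degree at most $t$ has the same mean on $X$ as on the sphere.

The first notion below is due to Bannai \cite{Ban87}; the second is its linearization.

\begin{definition}
A $t$-design $X$ is \emph{rigid} if every $t$-design obtained from it by a sufficiently small displacement of its points is its image under a rotation. A \emph{flex} of $X$ is a family of vectors $(\dot x)_{x\in X}$ with $x\cdot\dot x=0$ and
\[
\sum_{x\in X}\nabla P(x)\cdot \dot x=0\qquad\text{whenever }\deg P\le t .
\]
We call $X$ \emph{infinitesimally rigid} if every flex is of the form $\dot x=\Omega x$ with $\Omega$ antisymmetric.
\end{definition}

An infinitesimally rigid design is rigid, because the map sending a configuration to its moments is an immersion on a slice transversal to the rotation orbit. Counting equations shows that it has $O_t(n^{t-1})$ points.

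On the circle, the rigid $t$-designs are the regular $k$-gons with $t<k\le 2t+1$ \cite{Ban87}. Bannai's conjecture that there are finitely many rigid designs for each $t$ and $n$ was studied in \cite{LV93} and proved by Kamio \cite{Kam24}. That proof does not tell whether there are any. Tight designs are rigid, but for $n\geq3$ they have $t\le 11$; see \cite{BB09}. Sali \cite{Sal93} showed that for most reflection groups the only rigid orbits are tight. Designs of larger strength with about as many parameters as equations have been found numerically \cite{Wom18}. We know of no earlier proof that the strength of rigid designs with $n\ge3$ is unbounded. This is the content of \cref{main}. We do not treat even $t$, and the question remains open on each fixed sphere of dimension at least two.

Our designs are obtained by changing signs in a list of vectors called nodes. We first choose the nodes, together with monomial relations that prevent them from moving (Lemmas \ref{simplex}--\ref{nodes}). We then choose the signs so that these relations become design equations (Lemmas \ref{bch}--\ref{design}). Finally we show that every flex comes from a motion of the nodes (Lemmas \ref{affine} and \ref{linear}).

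Fix $t=2e+1$ with $e\ge50$, and fix $0<\varepsilon<1/2$. Let $w$ be the odd number among $e+13$ and $e+14$. Put
\[
n=q+t+2w,\qquad q\text{ a large power of }2 .
\]
The letter $K$ denotes constants depending only on $t$ and $\varepsilon$, and $f\asymp g$ means $g/K\le f\le Kg$. For $S\subset[n]$ we write $x^S=\prod_{i\in S}x_i$.

A real number is \emph{simple} if it is a root of a nonzero integer polynomial of degree at most $K$ with coefficients of size at most $n^K$. Its minimal polynomial then satisfies bounds of the same kind. Boundedly many field operations and square roots preserve simplicity. A \emph{simplex design} is a finite list of points $y\geq0$ with $\sum y_i=1$ on which the mean of $y^\alpha$ is the spherical mean of $x^{2\alpha}$ for all $|\alpha|=e$, and hence for all $|\alpha|\le e$.

\begin{lemma}\label{simplex}
There is a simplex design $y_1,\dots,y_r$ with $r\le n^{e-7/4}$ such that each $y_k$ has at most $K$ distinct coordinates, all simple and $\asymp 1/n$.
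\end{lemma}

\begin{proof}
For a prime $Q$, let $\mathcal G$ be the set of functions $g:\F_Q\to(0,\infty)$ such that $g^k$ has mean $(2k-1)!!$ for $1\le k\le e$. If $Q$ is large, some algebraic $g\in\mathcal G$ can be joined inside $\mathcal G$ to each of its permutations. Indeed, take the Gauss rule with $e+1$ points for the $\chi^2_1$ distribution and round its weights to multiples of $1/Q$. The Jacobian of the $e$ moments with respect to $e$ of the points is a Vandermonde matrix up to nonzero factors. By the implicit function theorem a small move of these points restores the moments, which gives $g$. For the same reason any two entries of $g$ can be exchanged continuously, the error $O(1/Q)$ being absorbed by the other entries.

Fix such $Q>e$ and $g$. There is then a path $\mathcal P$ of tables $a=(a(b,c))_{b,c\in\F_Q}$ with $a(\cdot,c)\in\mathcal G$ for all $c$, running from $a^0(b,c)=g(b)$ to $a^1(b,c)=g(b+c)$. We may take it semialgebraic and defined over the algebraic numbers. Choose a finite set $\mathcal P_0\subset\mathcal P$ of algebraic points, containing $a^0$ and $a^1$, such that every form of degree $e$ vanishing on $\mathcal P_0$ vanishes on $\mathcal P$.

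For every prime $\mu>(e-2)!$, Yekhanin and Dumer \cite{YD04} construct a linear code over $\F_Q$ of length $Q^\mu$, distance at least $e+1$, and redundancy at most $(e-2)\mu+\lceil\mu/(e-1)\rceil+1$. Puncturing its dual gives a subspace $\mathcal C\subset\F_Q^n$ on which any $e$ coordinates are independent and uniform, with
\[
|\mathcal C|\le n^{e-2+1/(e-1)+o(1)} .
\]
Consider the connected graph on $\mathcal C$ with an edge from $\theta$ to $\theta+v$ for each $v$ in a basis. For such an edge and $a\in\mathcal P$, put
\[
\gamma_i=a(\theta_i,v_i),\qquad \ell(a)=\sum_i\gamma_i\asymp n,\qquad y(a)=\gamma/\ell(a).
\]
The endpoints of the curve $y(a)$ depend only on the endpoints of the edge. For each edge and each $a\in\mathcal P_0$, place the mass $\lambda\,\ell(a)^e/\bigl(n(n+2)\cdots(n+2e-2)\bigr)$ at $y(a)$, where $\lambda$ is a large integer constant. For fixed $v$ and $a$, the mean of $\gamma^\alpha$ over $\theta$ is $\prod_i(2\alpha_i-1)!!$ when $|\alpha|=e$. Hence this measure has the required moments after normalization, and its total mass is an integer.

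At each vertex, link the incident edges in a chain. This gives a connected graph of degree at most $4$ on the set of edges. Working inwards from the leaves of a spanning tree, transfer a mass less than $1$ between linked edges at their common endpoint, so that every edge has an integer mass $N$. The measure is unchanged. Every atom still has mass $\asymp\lambda$, with constants independent of $\lambda$, and these masses are simple.

We now use \cite[Theorem 4]{Kan15}. Let $V$ be an $M$-dimensional space of bounded continuous functions of mean zero on a path-connected probability space, with $\sup f\le\kappa|\inf f|$ for all $f\in V$. Then for every $N>(M-1)(\kappa+1)$ there is a list of $N$ points on which all $f\in V$ sum to zero. Apply this on $\mathcal P$, with the normalized masses of one edge, to the mean-zero functions in the span of the $y(a)^\alpha$, $|\alpha|=e$. Each of them is a form of degree $e$ in $a$ divided by $\ell(a)^e$. So $\sup_{\mathcal P}|f|\le K\max_{\mathcal P_0}|f|$, and $M$ and $\kappa$ are bounded independently of $\lambda$. For large $\lambda$, the measure on each edge can therefore be replaced by $N$ unit masses.

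The valid replacements form a nonempty semialgebraic subset of $\mathcal P^N$. It is defined by boundedly many polynomials of bounded degree, in boundedly many variables, with simple coefficients. By the bit-size bound for sample points of semialgebraic sets \cite[Chapter 13]{BPR06}, it contains a point with simple coordinates. Altogether we obtain $O(|\mathcal C|\log n)$ points, each with at most $Q^2$ distinct coordinates.
\end{proof}

Call the coordinates $1,2,3,4$ \emph{special} and the others \emph{ordinary}. Fix disjoint sets $Z_1,Z_2,Z_3$ of $z=\lfloor n/\log n\rfloor$ ordinary coordinates, and let $Y$ be the set of the remaining ordinary coordinates.

\begin{definition}
An \emph{address} is a $t$-subset of $[n]$ with at most two elements outside $Z_1$, at most one of which is ordinary. Addresses are \emph{separated} if any two share at most $e$ elements of $Z_1$.

Let $\rho_1,\dots,\rho_J$ be unit vectors, called \emph{nodes}. A \emph{tie} consists of an address $T$ and integers $c_j$ with $\sum_j|c_j|\le K$ and $\sum_jc_j\rho_j^T=0$. Given a family of ties, a \emph{motion} assigns to each node a vector $W_j$ and an antisymmetric matrix $\Omega_j$ such that
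\begin{equation}\label{m1}
\sum_i\rho_{j,i}^2W_{j,i}=0\ \text{ for all }j,\qquad \sum_j\rho_{j,i}^2W_{j,i}=0\ \text{ for all }i,
\end{equation}
and such that for every tie, with $W_j(T)=\sum_{i\in T}W_{j,i}$,
\begin{equation}\label{m2}
\sum_jc_j\rho_j^TW_j(T)=0,\qquad \sum_jc_j\rho_j^T\Omega_j(a,l)=0\quad(a\in T,\ l\notin T).
\end{equation}
\end{definition}

\begin{lemma}\label{addresses}
Let $E$ be a set of special coordinates. A separated family of at most $Kn^{e-\varepsilon}$ addresses can be extended by either of the following, and remains separated.
\begin{enumerate}
\item One address $E\cup T'$ with $T'\subset Z_1$, if $|E|\le2$. If $|E|\le1$, we may instead prescribe one element of $T'$ to be any ordinary coordinate. The other elements can avoid any $K$ given coordinates.
\item If $|E|\le1$, a \emph{spanning family}: at most $n$ addresses $E\cup T'$ such that the indicator vectors of the sets $T'$ span the space of the ordinary coordinates, each element of $Y$ being used once.
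\end{enumerate}
\end{lemma}

\begin{proof}
For $t-2\le k\le t$, at most $Kn^{e-\varepsilon}z^{k-e-1}=o(z^{k-1})$ of the $k$-subsets of $Z_1$ share more than $e$ elements with an earlier address. This gives (1). A nonzero vector in $\R^{Z_1}$ has nonzero sum on at least $\binom{z-2}{k-1}$ of the $k$-subsets: this is clear if it is constant, and otherwise we exchange two unequal entries. So we can add subsets of $Z_1$ one at a time until they span $\R^{Z_1}$. Then we apply (1) to each remaining ordinary coordinate.
\end{proof}

\begin{lemma}\label{arith}
Fix $\eta>0$, and suppose that at most $K$ simple numbers $\xi$ with $|\xi|\le K$ are given. There are integer constants $K_0,K_1$ and a set $\mathcal N\subset(1-\eta,1+\eta)$ of size $O(\log n)$, containing $1$ and all $1+\xi/K_1$, with the following property. Suppose that $\delta:\mathcal N\to\R$ satisfies $\delta(1)=0$ and
\[
\sum c_{ab}\bigl(a\,\delta(b)+b\,\delta(a)\bigr)=0
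\]
for every true integer relation $\sum c_{ab}\,ab=0$ on $\mathcal N$ with $\sum|c_{ab}|\le K_0$. Then $\delta=0$.
\end{lemma}

\begin{proof}
Let $K_1$ be a large power of $2$. Write the elements of $\mathcal N$ as $1+x$ and regard $\delta$ as a function of $x$. The relations $K_1x=1$, $x+x'=x''$ and $xx'=x''x'''$ are of the allowed kind, so $\delta$ respects their linearizations.

Include $x=1/K_1$ and halve it repeatedly, down to a number $\tau=2^{-O(\log n)}$ with $\tau<n^{-K}$. Then $\delta$ vanishes on all these numbers. Represent a number $u$ by $x=\tau u$, so that products are expressed by $(\tau u)(\tau v)=\tau\cdot(\tau uv)$. The minimal polynomial $f$ of $\xi$ can be evaluated at $\xi$ from $1$ and $\xi$ in $O(\log n)$ additions, subtractions and multiplications. The intermediate values are polynomially bounded, so for small $\tau$ we may include all their representatives. Linearizing step by step gives $f'(\xi)\,\delta(\tau\xi)=\delta(0)=0$. Hence $\delta$ vanishes at $\tau\xi$ and at all the intermediate values. Finally, double $\tau\xi$ repeatedly to reach $\xi/K_1$.
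\end{proof}

\begin{lemma}\label{nodes}
There are $J\le n^{e-3/2}$ nodes with $|\rho_{j,i}|\asymp n^{-1/2}$, whose coordinatewise squares form a simplex design, and ties with separated addresses, such that:
\begin{enumerate}
\item each node occurs in at most $n(\log n)^K$ ties, and in at most $(\log n)^K$ ties whose address contains a given element of $Y$;
\item in every motion, all $W_j$ vanish and all $\Omega_j$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The nodes.} Put $m=4t$, $\omega=\pi/m$ and $\varphi[p]=\varphi+2\pi p/m$. For each point $y_k$ of \cref{simplex} we shall choose a list $\Phi_k$ of angles near $\omega$, containing $\omega$. All the lists have the same length $O(\log n)$. Replace $y_k$ by the \emph{stack} of nodes
\[
(\varphi,p;\psi,p')=\bigl(\beta\cos\varphi[p],\ \beta\sin\varphi[p],\ \beta'\cos\psi[p'],\ \beta'\sin\psi[p'],\ \sqrt{y_{k,5}},\dots,\sqrt{y_{k,n}}\bigr),
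\]
where $\varphi,\psi\in\Phi_k$, $p,p'\in\mathbb Z/m$, $\beta^2=y_{k,1}+y_{k,2}$ and $\beta'^2=y_{k,3}+y_{k,4}$. As $m>2e$, this amounts to averaging over the rotations of two coordinate planes. So the squares still form a simplex design. The sines and cosines are bounded away from zero because $4\mid m$.

Put $a_\varphi=\cos\varphi/\cos\omega$, and let $v_k$ be the node $(\omega,0;\omega,0)$ of stack $k$. Let $T$ be an address whose special part $E$ is $\{1\}$, $\{1,3\}$, $\{2\}$ or $\{3\}$. Define a node $u(\varphi)$ of stack $k$ as $(\varphi,0;\omega,0)$ in the first two cases, $(\varphi,m/4;\omega,0)$ in the third, and $(\omega,0;\varphi,0)$ in the fourth. Then $u(\varphi)^T=a_\varphi u(\omega)^T$. For $k<r$, the ratio $\xi=v_{k+1}^T/u(\omega)^T$ is simple and bounded, and takes at most $K$ values as $T$ varies. Choose $\Phi_k$ so that the $a_\varphi$ form the set of \cref{arith} for these values. Pad all the lists, including $\Phi_r$, with copies of $\omega$.

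\emph{The ties.} Using \cref{addresses}, impose the following.
\begin{itemize}
\item[(a)] For each other node $v$ of stack $k$, the ties $v^T=v_k^T$ for a spanning family with $E=\emptyset$.
\item[(b)] For each set $E$ of one or two special coordinates, and each true relation $\sum c_vv^E=0$ within a stack with $\sum|c_v|\le K_0$, one tie with address $E\cup T'$, where $T'\subset Z_1$.
\item[(c)] For $k<r$, the ties $v_{k+1}^T=K_1\bigl(u(\varphi)^T-u(\omega)^T\bigr)$, where $a_\varphi=1+\xi/K_1$. We use a spanning family for $E=\{1\}$, and one address for each of the other three sets $E$.
\end{itemize}
Assertion (1) is clear, since a stack has $O(\log^2n)$ nodes.

\emph{Motions within a stack.} A spanning family separates any two ordinary coordinates. So by (a), $W_{v,i}$ and $\Omega_v(i,l)$ are independent of $v$ in the stack whenever $i$ is ordinary. Put $\dot v_i=W_{v,i}v_i$. By \eqref{m2}, the linearization of every relation in (b) holds.

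The two-term relations with $|E|=1$ show that $\dot v_1,\dot v_2$ and $\Omega_v(1,\cdot),\Omega_v(2,\cdot)$ depend only on $(\varphi,p)$. Likewise the corresponding data for the coordinates $3,4$ depend only on $(\psi,p')$. Thus $\Omega_v(s,s')$ is constant for $s\le2<s'\le4$. The nodes $(\varphi,p;\psi,p')$ and $(\psi,p';\varphi,p)$ have the same product $v_1v_3$, so $\Omega_v(1,2)$ and $\Omega_v(3,4)$ are constant too. Hence $\Omega_v$ is constant on the stack.

Fix $\varphi,\psi$ and $s\le2<s'\le4$, and regard $v_s$ and $v_{s'}$ as functions $f(p)$ and $g(p')$. Both are eigenvectors of the adjacency operator $\Delta$ of the $m$-cycle, with eigenvalue $\nu=2\cos(2\pi/m)$. So $\Delta f\otimes g=f\otimes\Delta g$ is a family of four-term relations. Its linearization is
\[
(\Delta-\nu)\dot f\otimes g=f\otimes(\Delta-\nu)\dot g .
\]
Thus $(\Delta-\nu)\dot f$ is a multiple of $f$. It is also orthogonal to $f$, so it vanishes. Therefore, for fixed $\varphi$, the vector $(\dot v_1,\dot v_2)$ is a linear function of $(v_1,v_2)$. By \eqref{m1}, $v_1\dot v_1+v_2\dot v_2$ is constant on the stack. It follows that
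\[
(\dot v_1,\dot v_2)=D\,(v_1,v_2)+\dot\varphi\,(-v_2,v_1),
\]
where $D$ is constant and $\dot\varphi$ depends only on $\varphi$. The relation $\cos\omega[0]=\cos\omega[-1]$ gives $\dot\omega=0$.

Put $\delta(a_\varphi)=-\dot\varphi\sin\varphi/\cos\omega$, and define $D'$ and $\delta'$ in the same way for the coordinates $3,4$. For $E=\{1,3\}$ and $p=p'=0$, each relation $\sum c_{ab}\,ab=0$ of \cref{arith} is of type (b), and gives $\sum c_{ab}(\delta(a)b+a\delta'(b))=0$. The relation $a\cdot1=1\cdot a$ gives $\delta=\delta'$, and then \cref{arith} gives $\delta=0$. So $W_v$ is constant on the stack, with $W_{v,1}=W_{v,2}$ and $W_{v,3}=W_{v,4}$.

\emph{Motions across stacks.} Let $U$ be the difference between the values of $W$ on the stacks $k+1$ and $k$. By (c), $U(T)=0$ for all the addresses used there. The spanning family shows that $U$ is a constant $\alpha$ on the ordinary coordinates and that $U_1=-(t-1)\alpha$. The set $E=\{3\}$ gives $U_3=-(t-1)\alpha$, and $E=\{1,3\}$ then gives $t\alpha=0$. Hence $U=0$. Any two coordinates are separated by one of the addresses in (c), so $\Omega$ is also the same on both stacks. Thus $W_j$ and $\Omega_j$ are independent of $j$, and the second equation of \eqref{m1} gives $W_j=0$.
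\end{proof}

The signs will come from an extended BCH code. Let $H=\F_2\times\F_q^e$, and call the vectors
\[
h(u)=(1,u,u^3,\dots,u^{2e-1})\qquad(u\in\F_q)
\]
\emph{columns}. An element of $H$ is \emph{even} or \emph{odd} according to its first coordinate. By the BCH bound, which also holds over $\overline{\F}_q$, no nonempty set of at most $t$ columns has sum zero. Let $r_k(\chi)$ be the number of $k$-sets of columns with sum $\chi$. Distinct $e$-sets have distinct sums, so
\begin{equation}\label{upper}
r_k(\chi)\le q^{k-e}\qquad(k\ge e).
\end{equation}

\begin{lemma}\label{bch}
The estimate $r_k(\chi)=(1+o(1))q^{k-e}/k!$ holds uniformly in each of the following cases:
\begin{enumerate}
\item $k=2e$, and $\chi$ is even and nonzero;
\item $k=2e-1$, and $\chi$ is odd and not a column;
\item $k=2e-2$ and $\chi=\chi_0+h(u)+h(u')$, where $\chi_0$ is even and nonzero, and $(u,u')$ lies outside a set of $O(q)$ pairs depending on $\chi_0$.
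\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_k(\chi)\subset\mathbb A^k$ be given by the $e$ equations $\sum_lh(x_l)=\chi$. By the Lang--Weil estimate \cite{LW54}, it suffices to show that it is geometrically irreducible of dimension $k-e$ and is not contained in a diagonal.

In the cases (1) and (2), homogenize the equations. At a point at infinity, the set of values taken an odd number of times is empty if $k=2e$, and is $\{0\}$ if $k=2e-1$. So the part at infinity has dimension $k-e-1$, and we have a complete intersection of dimension $k-e$. The Jacobian is a Vandermonde matrix in the $x_l^2$, so a singular point has at most $e-1$ distinct coordinates. At infinity, such points form a set of dimension at most $k-e-2$. At such a point of the affine part, the set of values of odd multiplicity is determined by $\chi$. It has at least two elements in case (1) and at least three in case (2). So the singular locus has codimension at least two. The complete intersection is therefore normal and connected, hence irreducible. By symmetry it is not contained in a diagonal.

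For (3), let $L$ be the function field of $V_{2e}(\chi_0)$ over $\overline{\F}_q$, and put $L_j=\overline{\F}_q(x_1,\dots,x_j)$. Any $e$ of the $x_l$ determine the others up to order, so $x_1,\dots,x_4$ are algebraically independent. Let $j\le 4$. The elementary symmetric functions of $x_{j+1},\dots,x_{2e}$ are constrained only by Newton's identities, and these are linear over $L_j$. So the fixed field of $\mathfrak S_{2e-j}$ in $L$ is purely transcendental over $L_j$. Hence the algebraic closure $M_j$ of $L_j$ in $L$ is Galois over $L_j$, and its group is a quotient of $\mathfrak S_{2e-j}$.

Let $\mathfrak G$ be the group of $M_2/L_2$. The field $M_2$ is linearly disjoint over $\overline{\F}_q$ from its analogue for $x_3,x_4$, and both lie in $M_4$. Thus $\mathfrak G\times\mathfrak G$ is a quotient of $\mathfrak S_{2e-4}$, which forces $\mathfrak G=1$. So the generic fibre of the projection to $(x_1,x_2)$ is geometrically irreducible of dimension $e-2$, and is not contained in a diagonal. These are constructible conditions of bounded complexity, so they fail for only $O(q)$ pairs $(u,u')$.
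\end{proof}

We now construct the design. Let $G$ be the least multiple of $6$ with $JG\ge n^{e-\varepsilon}$, so that $G\ge n^{3/2-\varepsilon}$. Each node will have its own \emph{labels} $L_k$ $(k\in\mathbb Z/G)$, which are sets of $w$ coordinates. Put $\Lambda_k=L_k\cup L_{k+1}$. The $k$th \emph{cell} of the node consists of $2^{2w-2}$ \emph{bundles}, one for each sign pattern $\pi$ on $\Lambda_k$ with product $+1$ on $L_k$ and product $-1$ on $L_{k+1}$. Each bundle will also have an address $T$ and a sign $c$. Its \emph{pinned set} is $A=T\cup\Lambda_k$.

We require that $L_k$ has one element in $Y$ if $3\mid k$, and that all its other elements lie in $Z_2$ for even $k$ and in $Z_3$ for odd $k$. We also require that an address in cell $k$ meets $Y$ exactly when $k\equiv1\pmod3$. Then each pinned set has exactly one element in $Y$, its \emph{anchor}.

Pair off the bundles of cell $k$ with those of cell $k+G/2$. For each tie and each node $j$, give the address of the tie and the sign of $c_j$ to $|c_j|$ pairs of bundles of that node. By \cref{nodes}(1), we can do so with all the cells used distinct and non-adjacent. Each remaining pair gets a new \emph{dummy} address, and its two bundles get opposite signs.

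\begin{lemma}\label{overlap}
The dummy addresses and the labels can be chosen so that:
\begin{enumerate}
\item all the addresses are separated;
\item in the graph joining the addresses and labels that belong to a common bundle, distinct vertices at distance at most $7$ are disjoint sets, unless both are addresses of ties;
\item each element of $Y$ is the anchor of at most $Kn^{e-1-\varepsilon}$ bundles;
\item two bundles that share neither an address nor a label satisfy $|A\cap A'|\le e+6$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the dummy addresses in round $1$, the even labels in round $2$, and the odd labels in round $3$. The graph in (2) has bounded degree, so (2) excludes boundedly many coordinates at each step. When an anchor is needed, we take the least used admissible one. Together with \cref{nodes}(1), this gives (3). For round $1$ we use \cref{addresses}, with all other elements in $Z_1$.

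The \emph{regular part} of a pinned set consists of the elements of its address in $Z_1$ and the elements of its labels in $Z_2\cup Z_3$. Call two bundles \emph{unrelated} if they are as in (4). We arrange that, after round $p$, the regular parts of unrelated bundles share at most $e+p-1$ elements. This holds for $p=1$.

Assume it for $p$. Then each $(e+p)$-set lies in at most $K$ of the regular parts chosen so far, and so each smaller $k$-set lies in at most $Kz^{e+p-k}$ of them. Choose the next label of round $p+1$ at random. Take a bundle containing it, and an unrelated bundle with which the overlap after round $p$ is $k$. The new overlap exceeds $e+p$ with probability at most $Kz^{-(e+p-k+1)}$. The total probability of failure is at most $K/z$, so a good choice exists.

Finally, a pinned set has at most three elements outside its regular part, and at most one of them is in $Z_1\cup Z_2\cup Z_3$. Hence $|A\cap A'|\le(e+2)+3+1$.
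\end{proof}

Let $\Gamma$ be the character group of $H$. To each bundle and each sign pattern on its address with product $c$ we attach an \emph{orbit} $o$, as follows. There are exactly $q$ coordinates outside $A$, which we call \emph{free}. Assign the $q$ columns to them bijectively, writing $i\mapsto h_i$, and put $h_i=0$ for $i\in A$. Let $\sigma_o\in\{\pm1\}^n$ agree on $A$ with $\pi$ and with the pattern on the address. On the free coordinates, choose $\sigma_o$ uniformly at random, independently for different orbits. The orbit consists of the points
\[
x_i=\rho_{j,i}\,\sigma_{o,i}\,\gamma(h_i)\qquad(\gamma\in\Gamma),
\]
where $\rho_j$ is the node of the bundle. These points are distinct, since the columns span $H$ by \cref{bch}. The number of orbits is $R=2^{2w+t-3}JG\asymp n^{e-\varepsilon}$. Two given orbits meet with probability at most $|\Gamma|^22^{-q}$, so all are disjoint with probability $1-o(1)$. We assume this from now on.

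Let $X_j$ be the union of the orbits of node $j$, and let $X=\bigcup X_j$. On $X_j$ we write $s_i=x_i/\rho_{j,i}=\pm1$.

\begin{lemma}\label{design}
Let $1\le|S|\le t$. Then $\sum_{X_j}s^S=2^t|\Gamma|c_j$ if $S$ is the address of a tie with coefficients $(c_j)$, and $\sum_{X_j}s^S=0$ otherwise. Consequently $X$ is a $t$-design.
\end{lemma}

\begin{proof}
The sum over an orbit vanishes unless $S\subset A$. The sum over a bundle then vanishes unless $S=T$ or $S\subset\Lambda_k$. The terms of the second kind cancel within cell $k$ unless $S$ is $L_k$ or $L_{k+1}$, because $2w>t$. The remaining label terms cancel between adjacent cells, and the dummy addresses cancel in pairs. This proves the formula.

All $X_j$ have the same size, so the monomials $x^{2\alpha}$ with $|\alpha|\le e$ have the correct means by \cref{nodes}. Any other monomial of degree at most $t$ sums to zero on each $X_j$, unless it is $x^T$ for a tie. In that case its sum over $X$ is a multiple of $\sum c_j\rho_j^T=0$.
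\end{proof}

\begin{lemma}\label{affine}
With probability $1-o(1)$, every flex of $X$ has the following property: on each orbit, each $\dot x_i$ is an affine function of the free coordinates.
\end{lemma}

\begin{proof}
For an orbit $o$, put $h(S)=\sum_{i\in S}h_i$. Call $(i,\chi)$ \emph{low} if $\chi+h_i$ is zero or a column. We consider two systems of \emph{rows} and \emph{blocks}.
\begin{itemize}
\item[(I)] The rows are the $t$-subsets of $Y$. The blocks of $o$ are the sets $C=\{S: i\in S,\ h(S)=\chi\}$, where $i\in Y$ is free and $(i,\chi)$ is not low.
\item[(II)] The rows are the $(t-1)$-subsets of $Y$. The blocks of $o$ are the sets $C=\{S:h(S)=\chi\}$, where $\chi$ is neither zero nor a column.
\end{itemize}
In either system, let $B_o$ be the matrix with one column for each block $C$, having the entry $n^{|S|/2}\rho_j^S\sigma_o^S/\sqrt{|C|}$ in each row $S\in C$ and zeros elsewhere. We claim that, with probability $1-o(1)$, the columns of all the $B_o$ together are linearly independent.

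\emph{One orbit.} The parity of $\chi$ determines whether all or none of the rows of $C$ contain the anchor. The \emph{core} of $C$ consists of the anchor, if it is present, and of $i$ in system (I). The set $Y$ contains all but $o(q)$ of the free coordinates. So \eqref{upper} and \cref{bch} show that $|C|\asymp n^{e-1}$ if the anchor is present, and $|C|\asymp n^e$ otherwise. Moreover, a coordinate outside the core lies in at most $K|C|/n$ rows of $C$. Each row lies in at most $t$ blocks of $o$, so $\norm{B_o}\le K$.

We also have $B_o^{\top}B_o\succeq I/K$. Blocks with different $\chi$ are disjoint, so only system (I) with a fixed $\chi$ needs an argument. Let $k\in\{2e,2e+1\}$ be the number of free elements in a row, and put $N=q^{k-1-e}/(k-1)!$. The blocks have size $(1+o(1))N$. Their pairwise intersections have size at most $KN/q$. By \cref{bch}, all but $O(q)$ of these intersections have size $(1+o(1))(k-1)N/q$. So the Gram matrix of the indicator vectors is $NI$, plus a positive multiple of the all-ones matrix, plus an error of Frobenius norm $o(N)$. Since $n^{|S|/2}|\rho_j^S|\asymp1$, the bound follows.

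The random signs $\sigma_o^S$ are orthonormal, so $\E B_oB_o^\top$ is diagonal. By \cref{overlap}(3),
\begin{equation}\label{load}
\Bigl\|\sum_o\E B_oB_o^\top\Bigr\|\le K\Bigl(\frac{R}{n^e}+\frac{n^{e-1-\varepsilon}}{n^{e-1}}\Bigr)\le Kn^{-\varepsilon}.
\end{equation}

\emph{Two orbits.} Write $\norm{M}_p=(\E\norm M^p)^{1/p}$, where $p\asymp\log n$. We use two standard inequalities for sums of at most $n^K$ matrices of size at most $n^K$; see \cite[Appendix A]{CGT12}. For fixed $M_s$ and independent random signs $\tau_s$, and for independent positive semidefinite $P_s$,
\begin{align}
\Bigl\|\sum\tau_sM_s\Bigr\|_p^2&\le K\log n\,\Bigl(\Bigl\|\sum M_sM_s^\top\Bigr\|+\Bigl\|\sum M_s^\top M_s\Bigr\|\Bigr),\label{khin}\\
\Bigl\|\sum P_s\Bigr\|_p&\le K\Bigl\|\sum\E P_s\Bigr\|+K\log n\,\max_s\norm{P_s}_p.\label{rosen}
\end{align}
We show that for $o\ne o'$, conditionally on $\sigma_{o'}$,
\begin{equation}\label{cross}
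\norm{B_o^\top B_{o'}}_p^2\le K(\log n)/n .
\end{equation}

Order each row increasingly, and split $B_o$ and $B_{o'}$ into boundedly many pieces according to the positions of the core elements. Each piece has at most one nonzero entry in each row. Take a piece $B$ of $B_o$ and a piece $B'$ of $B_{o'}$, and a position used by neither core. Let $s(S)$ be the element of $S$ in that position. For $U\subset Y$, let $\Pi_s$ be the projection onto the rows with $s(S)=s$ and $S\cap U=\{s\}$. Averaging over a uniformly random $U$ gives
\[
B^\top B'=2^{|S|}\,\E_U\sum_{s\in U}B^\top\Pi_sB' .
\]
Fix $U$ and the signs of $\sigma_o$ outside $U$. Then the sum has the form $\sum\sigma_{o,s}M_s$, where only free coordinates $s$ contribute. We have $\norm{\Pi_sB}^2,\norm{\Pi_sB'}^2\le K/n$, and the $\Pi_s$ are mutually orthogonal. So both norms on the right of \eqref{khin} are at most $K/n$. This proves \eqref{cross}.

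\emph{All orbits.} For a set $\mathcal I$ of orbits, let $B_{\mathcal I}$ be the concatenation of their matrices. By \eqref{load} and \eqref{rosen}, $\norm{B_{\mathcal I}}_p^2\le K\log n$. For $o\notin\mathcal I$, condition on $\sigma_o$ and apply \eqref{rosen} to $\sum_{o'\in\mathcal I}B_o^\top B_{o'}B_{o'}^\top B_o$. With \eqref{load} and \eqref{cross}, this gives $\norm{B_o^\top B_{\mathcal I}}_p^2\le Kn^{-\varepsilon}$. Now condition on the signs of the orbits in $\mathcal I$, and apply \eqref{rosen} to $\sum_{o\notin\mathcal I}B_{\mathcal I}^\top B_oB_o^\top B_{\mathcal I}$. We get
\[
\norm{B_{\mathcal I}^\top B_{\mathcal I^c}}_p^2\le Kn^{-\varepsilon}\log n .
\]
The part of the total Gram matrix that involves distinct orbits is four times the mean of $B_{\mathcal I}^\top B_{\mathcal I^c}$, padded with zeros, over a uniformly random $\mathcal I$. So its norm tends to zero in probability. As $B_o^\top B_o\succeq I/K$, the claim follows.

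\emph{Flexes.} On an orbit with anchor $a$, expand $\dot x_i=x_i\sum_{\chi\in H}u_i(\chi)\gamma(\chi)$. We must show that $u_i(\chi)=0$ unless $(i,\chi)$ is low. The orbit contributes
\[
|\Gamma|\,\rho_j^S\sigma_o^S\sum_{i\in S}u_i(h(S))
\]
to the flex equation for $x^S$. For the sets $S$ used below, $S\setminus\{i\}$ has between $2e-3$ and $2e$ free elements. Hence no low pair occurs in this sum.

First let $S$ run over the rows of (I). A row with $h(S)$ even consists of the anchor and $2e$ free elements, and a row with $h(S)$ odd consists of free elements. By the claim, for each free $i\in Y$ with $(i,\chi)$ not low,
\[
u_i(\chi)=0\quad(\chi\text{ odd}),\qquad u_i(\chi)=-u_a(\chi)/(2e)\quad(\chi\text{ even}).
\]
Next let $S$ run over the rows of (II). The sum above is now $u_a(h(S))$ if $a\in S$, and $-u_a(h(S))$ otherwise. By the claim, $u_a(\chi)=0$ unless $(a,\chi)$ is low. This settles all $i\in Y$. Finally, for $i\notin Y$, use the sets $S\cup\{i\}$ with $S$ a row of (II). Only the term $u_i(h_i+h(S))$ remains, and it vanishes by the claim.
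\end{proof}

\begin{lemma}\label{linear}
For a flex with the property in \cref{affine}, there are vectors $W_j$ and antisymmetric matrices $\Omega_j$ with $\dot x=(\operatorname{diag}W_j+\Omega_j)x$ on $X_j$, and they form a motion.
\end{lemma}

\begin{proof}
Fix a node $j$ and a coordinate $i$, and let $u=\dot x_i$ on $X_j$. Call a bundle \emph{far} from $S$ if its pinned set $A'$ satisfies $|S\setminus A'|\ge4$. If $|S|\le t-3$ and all the bundles of the other nodes are far from $S$, then
\begin{equation}\label{test}
\sum_{X_j}u\,s^S=0 .
\end{equation}
To see this, use the flex equation for $P=x^Sx_i(x_i^2-\rho_{j,i}^2)$. On $X_j$ we have $\nabla P\cdot\dot x=2\rho_{j,i}^2x^Su$. On a far bundle, every term of $\nabla P\cdot\dot x$ is odd in at least one and at most $t$ free coordinates, so it sums to zero. Note also that a bundle of node $j$ contributes nothing to \eqref{test} if $|S\setminus A'|\ge2$.

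\emph{Bundles.} Consider a bundle in cell $k$, with pattern $\pi$ and address $T$. On it, $u$ has an orthogonal expansion $\sum u_Ms^M$ over the sets $M$ disjoint from $\Lambda_k$ with $|M\cap T|\le e$ and $|M\setminus T|\le1$. Let $|M|\ge2$. Take $S=M\cup S_1$, where $S_1\subset\Lambda_k$ has at least four elements in each label and $|S|\in\{t-4,t-3\}$. All the bundles outside this cell are far from $S$. This follows from \cref{overlap}(2) if they share the address or a label with our bundle, and from \cref{overlap}(4) otherwise.

The addresses within the cell are pairwise disjoint. So if $|M\cap T|\ge2$, only our bundle contributes to \eqref{test}, and $u_M=0$. Otherwise $M=\{a,l\}$ with $a\in T$ and $l\notin T$. Then at most one other bundle contributes, namely the one whose address contains $l$. If $\pi'$ is its pattern, we obtain $\pi^{S_1}u_M+\pi'^{S_1}u'=0$, with $u'$ independent of $S_1$. Compare two choices of $S_1$ that differ in a single coordinate at which $\pi\ne\pi'$. Again we get $u_M=0$.

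Thus, on each bundle of cell $k$, the function $u$ is affine in the coordinates outside $\Lambda_k$. In particular, cell $k$ contributes nothing to \eqref{test} if $|S\setminus\Lambda_k|\ge2$.

\emph{Cells.} Suppose that $|S\cap\Lambda_k|\ge e+10$. Comparing with any one bundle of cell $k$ and using \cref{overlap}, we see that all the bundles outside the cells $k-1,k,k+1$ of node $j$ are far from $S$.

On cell $k$, the function $u$ has an orthogonal expansion $\sum u_Ms^M$ over the sets $M$ with $|M\cap L_k|,|M\cap L_{k+1}|<w/2$ and $|M\setminus\Lambda_k|\le1$. Suppose that $M$ meets one of the two labels in at least two elements. By symmetry we may assume $|M\cap L_{k+1}|\ge\max(2,|M\cap L_k|)$. The symmetric difference $S=M\triangle L_k$ satisfies
\[
e+10\le w\le|S\cap\Lambda_k|\le|S|\le(3w+1)/2\le t-3 .
\]
It has at least two elements outside $\Lambda_{k-1}$ and at least two outside $\Lambda_{k+1}$. So \eqref{test} gives $u_M=0$. Hence only sets with $|M|\le3$ occur in the expansion.

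\emph{The node.} Let $M$ be any set with $|M|\le3$, and take $S=M\triangle L_k$. Since $w-3\ge e+10$, equation \eqref{test} holds, and only the cells $k-1$ and $k$ contribute to it. On these cells $s^{L_k}$ equals $-1$ and $+1$ respectively. So the mean of $u\,s^M$ on cell $k$ is independent of $k$. By \cref{overlap}(2), one of $\Lambda_0,\Lambda_2,\Lambda_4,\Lambda_6$ is disjoint from $M$. On that cell the mean vanishes if $|M|\ge2$. Therefore $u$ is a single affine function of $x$ on $X_j$.

We have shown that $\dot x=b_j+M_jx$ on $X_j$, for a vector $b_j$ and a matrix $M_j$. By \cref{design}, the functions $s^S$ with $|S|\le2$ are orthogonal on $X_j$. So $x\cdot\dot x=0$ gives $b_j=0$, $M_j=\operatorname{diag}W_j+\Omega_j$, and the first equation of \eqref{m1}. The flex equation for $x_i^2$ gives the second. For a tie with address $T$, use the flex equations for $x^T$ and for $x^{T\setminus\{a\}}x_l$. No other address differs from $T$ by at most two exchanges. So by \cref{design}, these are the two equations \eqref{m2}.
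\end{proof}

\begin{theorem}\label{main}
Let $t>100$ be odd and let $0<\varepsilon<1/2$. There is an integer $c(t)$ such that, for all large $\mu$ and $n=2^\mu+c(t)$, the sphere $S^{n-1}$ carries at least
\[
2^{\,n^{(t+1)/2-\varepsilon}}
\]
pairwise non-isometric infinitesimally rigid $t$-designs, each with at least $n^{t-1-\varepsilon}$ points.

In particular, there are rigid spherical designs of arbitrarily large strength on spheres of dimension greater than one. Furthermore, in these dimensions the largest infinitesimally rigid $t$-design has $n^{t-1-o(1)}$ points.
\end{theorem}

\begin{proof}
Take $c(t)=t+2w$ and the set $X$ constructed above. For at least half of the $2^{qR}$ choices of the random signs, the orbits are disjoint and the conclusion of \cref{affine} holds. For such a choice, $X$ is a $t$-design by \cref{design}. By \cref{linear}, every flex comes from a motion. By \cref{nodes}, it is then of the form $\dot x=\Omega x$. So $X$ is infinitesimally rigid, and hence rigid. Since $R\ge4n^{e-\varepsilon}$, it has $2q^eR\ge n^{t-1-\varepsilon}$ points.

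Each $\sigma_o$ is determined by the point of its orbit with $\gamma=1$. So a given set $X$ arises from at most $|X|^R$ choices of signs. All our sets lie in the set of the at most $2^nJ$ sign changes of the nodes. An isometry is determined by the images of a basis, so each isometry class contains at most $(2^nJ)^n$ of our sets. The number of classes is therefore at least
\[
2^{\,qR-O(R\log n)-O(n^2)}\ge2^{\,n^{e+1-\varepsilon}} .
\]
The last assertion follows because $\varepsilon$ is arbitrary and an infinitesimally rigid design has $O_t(n^{t-1})$ points.
\end{proof}

\subsection*{Acknowledgement}
Several ideas used here come from earlier work. Thinning the sign changes of a cubature formula by a BCH code is due to Victoir \cite{Vic04} and Kuperberg \cite{Kup06}. Building Gaussian designs from independent arrays and projecting them to the sphere follows Dillon \cite{Dil25}. Removing weights along a connected graph follows Kane \cite{Kan15}. \Cref{arith} imitates the encoding of arithmetic in Mn\"ev's universality theorem \cite{Mne88}. Counting points on varieties to study cosets of BCH codes goes back at least to \cite{VS89}. The decoupling in \cref{affine} is modelled on the treatment of matrices with independent columns in \cite{Ver12}.

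\end{document}
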